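\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Scal}{\operatorname{Scal}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of energy quantization for Dirac systems]
{A short proof of energy quantization for Dirac systems over degenerating Einstein manifolds}
\author{Claude}
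\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25, 53C27, 35J46, 35B44}
\keywords{Dirac system; Einstein manifolds; Sobolev inequality; energy identity.}

\begin{document}

\begin{abstract}
P.~Chen, Y.~Chen and M.~Zhu proved an energy identity for critical Dirac systems on non-collapsed degenerating Einstein spin manifolds. We give a short proof that allows any number of ALE spaces and bubble spinors. The Lichnerowicz formula, duality and interpolation yield a critical Sobolev inequality for the Dirac operator whose constant is unaffected by the degeneration. One cut-off function then bounds the energy of a neck by the energy of its two ends. The proof needs no coordinates on the necks, no three circles theorem and no $\eps$-regularity theorem. It also covers a fixed manifold of any dimension $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected spin manifold of dimension $n\ge2$, with spinor bundle $\mathbb S(M)$ and Dirac operator $D_g$. This paper concerns $d$-tuples of spinors $\psi=(\psi^1,\dots,\psi^d)$ that solve
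\begin{equation}\label{eq:system}
 D_g\psi^i=\sum_{j,l,t=1}^d H^i_{jlt}\,
 \mathcal N_n\big(\langle\psi^j,\psi^l\rangle\big)\psi^t,
 \qquad i=1,\dots,d.
\end{equation}
The coefficients $H=(H^i_{jlt})$ are real $C^1$ functions and $\mathcal N_n(z)=|z|^{1/(n-1)}$. For $n=2$ the choice $\mathcal N_2(z)=z$ is also allowed. Such systems occur in the spinor representation of surfaces \cite{Friedrich}, in the theory of Dirac-harmonic maps with curvature term and in the spinorial Yamabe problem; see \cite{CCZ,CJW}.

Both the system and the energy
\[
 E(\psi)=\int_M|\psi|^{\frac{2n}{n-1}}\,dV_g
\]
are conformally invariant, so a sequence of solutions with bounded energy can concentrate. Its \emph{blow-up points} are the atoms of the weak limit of the energy measures. Its \emph{bubbles} are the limits of the rescaled solutions, defined precisely in Section~\ref{sec:limits}. On a fixed surface, Chen, Jost and Wang \cite{CJW} showed that the bubbles account for all the concentrated energy. Isobe \cite{Isobe} obtained a bubble decomposition in all dimensions for Palais--Smale sequences of a single critical Dirac equation. For the system \eqref{eq:system} the result is the following theorem of P.~Chen, Y.~Chen and M.~Zhu \cite[Theorem~1.1]{CCZ}.

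\begin{theorem}\label{thm:fixed}
Let $n\ge2$, and let $\psi_k$ be weak solutions of \eqref{eq:system} on $(M,g)$ that have bounded energy and converge weakly to $\psi$. Along a subsequence there are finitely many blow-up points $x_1,\dots,x_I$, and for each $x_a$ finitely many solutions $\xi_a^1,\dots,\xi_a^{L_a}$ of \eqref{eq:system} on $S^n$ with constant coefficients $H(x_a)$, such that
\[
 \lim_{k\to\infty}E(\psi_k)=E(\psi)+\sum_{a=1}^I\sum_{l=1}^{L_a}E(\xi_a^l).
\]
\end{theorem}

When the domain varies, it can form necks of its own, and these might carry energy. Degenerating spin surfaces were treated in \cite{Zhu}, and biharmonic maps from degenerating Einstein $4$-manifolds in \cite{ChenZhu}. The main result of \cite{CCZ} concerns closed connected spin manifolds $(M_k,g_k)$ of dimension $n\ge4$ with $\Ric_{g_k}=\lambda_kg_k$ and
\begin{equation}\label{eq:einstein}
\begin{gathered}
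 |\lambda_k|\le\Lambda,\qquad \diam(M_k,g_k)\le\Lambda,\qquad
 \vol(M_k,g_k)\ge\Lambda^{-1},\\
 \int_{M_k}|\Rm_{g_k}|^{\frac n2}\,dV_{g_k}\le\Lambda .
\end{gathered}
\end{equation}
A subsequence converges to an Einstein orbifold $(M_\infty,g_\infty)$. At each singular point a finite tree of Ricci-flat ALE bubble spaces forms, joined by necks modelled on flat cones $\R^n/\Gamma$ (Theorem~\ref{thm:einstein}). Let $\psi_k$ solve \eqref{eq:system} on $M_k$ with coefficients $H_k$, and suppose that
\begin{equation}\label{eq:bounds}
 \sup_k\|H_k\|_{C^1(M_k)}<\infty,\qquad E(\psi_k)\le E_0 .
\end{equation}
We prove the following form of \cite[Theorem~1.2]{CCZ}, which does not restrict the number of ALE spaces or of bubbles.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:einstein} and \eqref{eq:bounds}. Along a subsequence, $\psi_k$ converges weakly to a solution $\psi_\infty$ on $M_\infty$ and has finitely many blow-up points. At each point $x_a\in M_\infty$, singular or not, it has only finitely many distinct nonzero bubbles $\xi^1,\dots,\xi^L$. Each of them is a solution on $\R^n$, on an ALE bubble space, or on a flat cone $\R^n/\Gamma$. If $x_{a,k}\to x_a$ and $\bar B(x_a,\delta_0)\setminus\{x_a\}$ contains no blow-up point, then
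\begin{equation}\label{eq:identity}
 \lim_{k\to\infty}\int_{B(x_{a,k},\delta_0)}|\psi_k|^{\frac{2n}{n-1}}\,dV_{g_k}
 =\int_{B(x_a,\delta_0)}|\psi_\infty|^{\frac{2n}{n-1}}\,dV_{g_\infty}
 +\sum_{j=1}^LE(\xi^j).
\end{equation}
\end{theorem}

The statement in \cite{CCZ} is the case of one ALE space and at most one bubble of each of three kinds. The last sum then reads $E(\xi^A)+E(\xi^B)+E(\xi^C)$; see Remark~\ref{rem:cases}.

The proof in \cite{CCZ} starts from global coordinates on the degenerating necks with weighted $C^{4,\alpha}$ bounds, which were constructed in \cite{ChenZhu} for $n=4$. It transfers the equation to a cylinder, proves $\eps$-regularity, and derives a three circles theorem from the Dirac spectrum of the sphere. A perturbed form of that theorem is then applied to the pieces of a bubble-neck decomposition. We replace these steps by the inequality
\[
 \|u\|_{L^{\frac{2n}{n-1}}(M_k)}\le
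 K\Big(\|D_{g_k}u\|_{L^{\frac{2n}{n+1}}(M_k)}+\|u\|_{L^{\frac{2n}{n+1}}(M_k)}\Big),
\]
with $K$ independent of $k$. Its usual proof goes through a Calder\'on--Zygmund estimate in charts, which gives no control of $K$ when the curvature blows up. But its exponents lie halfway between those of an $L^2$ estimate and those of the dual estimate, and the $L^2$ estimate involves only the scalar curvature and the Sobolev constant for functions (Lemma~\ref{lem:sobolev}). The inequality controls every metric annulus of small total energy, whatever its geometry (Lemma~\ref{lem:annulus}). We choose the blow-up scales so that no other annuli occur (Lemma~\ref{lem:step}).

Several ingredients are borrowed. Raulot \cite{Raulot} studied Sobolev inequalities for the Dirac operator on a fixed manifold. Combining the Lichnerowicz formula with the Kato and Sobolev inequalities is standard (compare \cite{FrankLoss}), and so is interpolating an estimate with its dual. Cut-off estimates for spinors on necks are familiar in dimension two; see for instance \cite{JWZ}. The choice of scale comes from the bubble tree constructions for harmonic maps and holomorphic curves \cite{Parker}, \cite[Section~4.7]{MS}. Our contribution is the observation that the uniform inequality lets this scheme run on degenerating manifolds without any analysis of the neck metric. Apart from textbook results, we use only the classical compactness theorem for Einstein metrics, which \cite{CCZ} also uses and which defines the spaces in Theorem~\ref{thm:main}.

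Section~\ref{sec:prelim} isolates two properties of the domains and derives from them the annulus estimate and the existence of limits. Section~\ref{sec:fixed} shows that these properties imply the energy identity, and proves Theorem~\ref{thm:fixed}. Sections~\ref{sec:spaces} and~\ref{sec:degenerate} verify them for degenerating Einstein manifolds, which proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spinors and convergence of the domains}\label{sec:spinors}
Our reference for spin geometry is \cite{LM}. We write $\|\cdot\|_s$ for the $L^s$ norm and put
\[
 q=\frac{2n}{n-1},\qquad p=\frac{2n}{n+1},\qquad\text{so that}\qquad
 \frac1p=\frac1q+\frac1n,\quad p(q-1)=n(q-2)=q .
\]
A \emph{solution} is an $L^q$ distributional solution of \eqref{eq:system}. On an orbifold we impose the equation on the regular part; see Remark~\ref{rem:removable}. The change $(g,\psi)\mapsto(e^{2u}g,e^{-\frac{n-1}2u}\psi)$ preserves both \eqref{eq:system} and the measure $|\psi|^q\,dV_g$.

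Let $(X,h)$ be a complete Riemannian orbifold with a finite, possibly empty, singular set $S$. We say that pointed manifolds $(N_k,h_k,x_k)$ \emph{converge} to $(X,h,o)$ if they converge in the pointed Gromov--Hausdorff sense, and smoothly away from $S$. Thus we may regard all these spaces as subsets of one proper metric space, in which $x_k\to o$ and $N_k\to X$ locally in the Hausdorff sense. There are also embeddings $\Phi_k$ into $N_k$, defined on open sets exhausting $X\setminus S$, such that $\Phi_k\to\mathrm{id}$ locally uniformly and $\Phi_k^*h_k\to h$ in $C^\infty_{\rm loc}$.

Measures $\mu_k$ of bounded mass on $N_k$ then subconverge weakly to a measure $\mu$ on $X$. If $z_k\to z$ and $0\le r<R$, then
\begin{equation}\label{eq:weak}
\begin{aligned}
 \liminf_{k}\mu_k\big(B(z_k,R)\big)&\ge\mu\big(B(z,R)\big),\\
 \limsup_{k}\mu_k\big(\bar B(z_k,R)\setminus B(z_k,r)\big)
 &\le\mu\big(\bar B(z,R)\setminus B(z,r)\big).
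\end{aligned}
\end{equation}
Here $B$ and $\bar B$ are open and closed balls, and $B(z,0)=\emptyset$.

Suppose that the $N_k$ are spin. A compact smooth domain in $X\setminus S$ has only finitely many orientations and spin structures. Along a diagonal subsequence, the structures pulled back by $\Phi_k$ are therefore eventually constant on each domain of an exhaustion, and they define a spin structure on $X\setminus S$. We identify the spinor bundles of $\Phi_k^*h_k$ and $h$ by the fibrewise unitary maps of \cite{BG}. The Dirac operators then converge to $D_h$ smoothly on compact subsets of $X\setminus S$. Convergence of spinors always refers to this identification.

Until the end of Section~\ref{sec:tree}, $(M_k,g_k)$ is any sequence of closed connected spin $n$-manifolds, $n\ge2$, with $\Ric_{g_k}\ge-\Lambda g_k$ and the following two properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $(M_k,g_k)$ converges to a compact orbifold $M_\infty$. For all $x_k\in M_k$ and $s_k\to0$, every subsequence of $(M_k,s_k^{-2}g_k,x_k)$ has a convergent subsequence.
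\item\label{P2} There is a constant $K$ such that $\|u\|_q\le K(\|D_{g_k}u\|_p+\|u\|_p)$ for all $k$ and all $u\in W^{1,p}(M_k,\mathbb S(M_k)^d)$.
\end{enumerate}
We consider solutions $\psi_k$ on $M_k$ satisfying \eqref{eq:bounds}, and set
\[
 \mu_k=|\psi_k|^q\,dV_{g_k}.
\]
By the Arzel\`a--Ascoli theorem we may assume that $H_k$ converges uniformly to a Lipschitz function $H_\infty$ on $M_\infty$. The equation gives
\begin{equation}\label{eq:growth}
 |D_{g_k}\psi_k|\le A|\psi_k|^{q-1}
\end{equation}
with $A$ independent of $k$. In particular $\|D_{g_k}\psi_k\|_p^p\le A^pE_0$, and $\psi_k\in W^{1,p}$ by elliptic regularity.

\subsection{An estimate on annuli}

\begin{lemma}\label{lem:annulus}
There are $\eps,R_0,C_0>0$, independent of $k$, with the following property. Let $x\in M_k$, write $B_\rho=B(x,\rho)$, and let $0\le2r<R\le R_0$. If $\mu_k(B_{2R}\setminus B_r)\le2\eps$, then
\[
 \mu_k(B_{2R}\setminus B_r)\le
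 C_0\big(\mu_k(B_{2r}\setminus B_r)+\mu_k(B_{2R}\setminus B_R)\big).
\]
\end{lemma}

\begin{proof}
Put $\Omega=B_{2R}\setminus B_r$ and $Z=(B_{2r}\setminus B_r)\cup(B_{2R}\setminus B_R)$. Let $\eta$ be the Lipschitz function that equals $1$ on $\Omega\setminus Z$, vanishes outside $\Omega$, and is affine in $\dist(x,\cdot)$ on each of the annuli forming $Z$. Bishop's inequality gives $\vol(B_\rho)\le c\rho^n$ for $\rho\le2$, with $c=c(n,\Lambda)$. Hence $\|\nabla\eta\|_n^n\le2^{n+1}c$ if $R_0\le1$.

Apply \ref{P2} to $\eta\psi_k$. Since $D(\eta\psi_k)=\eta D\psi_k+\nabla\eta\cdot\psi_k$, the bound \eqref{eq:growth} and H\"older's inequality give
\[
 \|\eta\psi_k\|_q\le
 K\big(A\,\mu_k(\Omega)^{1/n}+\vol(\Omega)^{1/n}\big)\|\eta\psi_k\|_q
 +K\|\nabla\eta\|_n\,\mu_k(Z)^{1/q}.
\]
Choose $\eps$ and $R_0\le1$ with $K\big(A(2\eps)^{1/n}+2c^{1/n}R_0\big)\le\frac12$. The first term on the right can then be absorbed, and $\mu_k(\Omega)\le\|\eta\psi_k\|_q^q+\mu_k(Z)\le C_0\,\mu_k(Z)$.
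\end{proof}

We fix this $\eps$ from now on. The lemma holds with the same constants for balls of the metric $s^{-2}g_k$ with $s\le1$, since these are $g_k$-balls of smaller radius.

\subsection{Limits of rescaled solutions}\label{sec:limits}
We use the concentration lemma of Lions \cite[Lemma~I.1]{Lions}, which involves no equation. Let $f_k\rightharpoonup f$ in $W^{1,p}(\R^n)$, with supports in a fixed compact set, and note that $q=np/(n-p)$. The lemma says that every weak limit of the measures $|f_k|^q\,dx$ is the sum of $|f|^q\,dx$ and at most countably many point masses.

\begin{lemma}\label{lem:limit}
Let $x_k\to x\in M_\infty$, and let $s_k\equiv1$ or $s_k\to0$. Along a subsequence, $(M_k,s_k^{-2}g_k,x_k)$ converges to some $(X,h,o)$, the spinors $s_k^{(n-1)/2}\psi_k$ converge to a solution $\xi$ almost everywhere and weakly in $W^{1,p}_{\rm loc}(X\setminus S)$, and
\begin{equation}\label{eq:atoms}
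 \mu_k\rightharpoonup\mu=|\xi|^q\,dV_h+\sum_{y\in P}m_y\delta_y,
 \qquad P\subset X\text{ finite},\quad m_y\ge2\eps .
\end{equation}
The equation for $\xi$ has coefficients $H_\infty$ if $s_k\equiv1$, and constant coefficients $H_\infty(x)$ if $s_k\to0$.
\end{lemma}

\begin{proof}
The space $X$ exists by \ref{P1}. The norms $\|\psi_k\|_q$ and $\|D\psi_k\|_p$ are bounded and scale invariant, so interior elliptic estimates bound the rescaled spinors in $W^{1,p}_{\rm loc}(X\setminus S)$. By Rellich's theorem a subsequence converges to some $\xi$ weakly, almost everywhere, and in $L^{q-1}_{\rm loc}$. The right side of \eqref{eq:system} is continuous in $(H,\psi)$ and has growth $q-1$, so the equation passes to the limit. Fatou's lemma gives $\xi\in L^q$.

We may assume that $\mu_k\rightharpoonup\mu$. Apply Lions' lemma in charts of $X\setminus S$ to the pointwise norms of the rescaled spinors, multiplied by cut-off functions. Since $S$ is finite, it follows that $\mu-|\xi|^q\,dV_h$ is a sum of point masses on all of $X$.

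Suppose that $\mu(\{y\})<2\eps$, and take $y_k\to y$. For small $R$ we have $\mu(\bar B(y,2R))<2\eps$. By \eqref{eq:weak}, Lemma~\ref{lem:annulus} applies at $y_k$ with $r=0$ for large $k$, and it yields
\[
 \mu(\{y\})\le C_0\,\mu\big(\bar B(y,2R)\setminus\{y\}\big).
\]
Letting $R\to0$ gives $\mu(\{y\})=0$. So every atom has mass at least $2\eps$, and there are at most $E_0/(2\eps)$ atoms.
\end{proof}

By \eqref{eq:atoms} the spinors converge strongly in $L^q_{\rm loc}$ away from $S\cup P$. For $s_k\equiv1$ we denote the limits by $\psi_\infty$ and $\mu_\infty$. For $s_k\to0$ we call $\xi$ a \emph{bubble at $x$}, with centres $x_k$ and scales $s_k$. It may be zero. Two bubbles are \emph{distinct} if their centres and scales satisfy
\begin{equation}\label{eq:distinct}
 \frac{s_k}{s_k'}+\frac{s_k'}{s_k}+\frac{\dist_{g_k}(x_k,x_k')}{s_k+s_k'}\longrightarrow\infty .
\end{equation}
If \eqref{eq:distinct} fails, its left side is bounded along a subsequence. The two limits then differ by a homothety and have the same energy, and as usual they count as one bubble.

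\begin{remark}\label{rem:removable}
Isolated singularities of solutions are removable. Let $\xi\in L^q$ be a spinor on a ball that solves \eqref{eq:system} away from the centre. Cutting off a test spinor at distance $r$ from the centre causes an error of at most $C\|\xi\|_q\,r^{n/p-1}$, which tends to $0$. So $\xi$ is a solution on the whole ball. This applies at the point at infinity of $\R^n\subset S^n$. For $n\ge3$ it also applies in a uniformizing chart of an orbifold point, because the punctured ball is simply connected and its spin structure therefore extends.

Solutions are also of class $C^1$, although we do not use this. Indeed, write $D\xi=V\xi$ with $V\in L^n$. Take a cut-off $\eta$ supported in a small ball $U$, regard $U$ as part of a closed spin manifold, and put $T=(D+\ii)^{-1}$ there. Then $u=\eta\xi$ satisfies $u=T(1_UVu)+f$, where $f=T(\nabla\eta\cdot\xi+\ii\eta\xi)\in W^{1,q}\subset L^s$ for some $s>q$. If $\|V\|_{L^n(U)}$ is small, $u\mapsto T(1_UVu)$ is a contraction on both $L^q$ and $L^s$. Hence $u\in L^s$, and the usual subcritical bootstrap applies.
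\end{remark}

\section{Energy quantization on a fixed spin manifold}\label{sec:fixed}

\subsection{Decomposition of an atom}\label{sec:tree}
We first show that one blow-up recovers the entire mass of an atom and leaves only lighter atoms.

\begin{lemma}\label{lem:step}
Let $(X,\mu)$ be a limit as in Lemma~\ref{lem:limit}, taken at scales $t_k$, and let $y\in X$ be an atom of mass $m$. Along a subsequence there are points $x_k\in M_k$ converging to $y\in X$ and numbers $\sigma_k\to0$ such that the limit $(X',o,\mu')$ with centres $x_k$ and scales $\sigma_kt_k$ satisfies
\[
 \mu'(X')=m,\qquad \mu'(\{z\})\le m-\eps\quad\text{for all }z\in X'.
\]
\end{lemma}

\begin{proof}
Balls and distances in $M_k$ refer to $t_k^{-2}g_k$, and we pass to limits using \eqref{eq:weak}. Fix $y_k\to y$ and $\delta\in(0,R_0]$ with
\begin{equation}\label{eq:delta}
 \mu\big(\bar B(y,2\delta)\big)<m+\eps .
\end{equation}
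Among the closed balls with centre in $\bar B(y_k,\delta)$ and $\mu_k$-measure at least $m-\eps$, let $\bar B(x_k,\sigma_k)$ have the least radius. For each $\rho>0$ the ball $\bar B(y_k,\rho)$ competes when $k$ is large. So the minimum exists, by compactness and upper semicontinuity, and $\sigma_k\to0$. Also $\sigma_k>0$, because $\mu_k$ has no atoms and $m-\eps\ge\eps$. Every accumulation point of $(x_k)$ is an atom of $\mu$ in $\bar B(y,\delta)$ of mass at least $\eps$, so it equals $y$ by \eqref{eq:delta}. Hence $x_k\to y$. Let $(X',o,\mu')$ be given by Lemma~\ref{lem:limit}.

Suppose that $\mu'(\{z\})>m-\eps$, and let $z_k\in M_k$ converge to $z\in X'$. Then $\dist(z_k,x_k)=O(\sigma_k)$. For large $k$ we thus have $z_k\in B(y_k,\delta)$ and $\mu_k(B(z_k,\sigma_k/2))>m-\eps$. This contradicts the minimality of $\sigma_k$.

Now fix $r>1$ and $0<R\le\delta$. For large $k$ we have $B(x_k,r\sigma_k)\subset B(x_k,R)$, so $\mu'(B(o,r))\le\mu(\bar B(y,R))$. Letting $r\to\infty$ and $R\to0$ gives $\mu'(X')\le m$. For the reverse inequality consider the neck
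\[
 \Omega_k=B(x_k,2R)\setminus B(x_k,r\sigma_k).
\]
By \eqref{eq:delta} and the choice of $\sigma_k$, for large $k$ its total energy satisfies
\[
 \mu_k(\Omega_k)\le(m+\eps)-(m-\eps)=2\eps .
\]
Lemma~\ref{lem:annulus} therefore gives
\[
 m-\mu'(X')\le\liminf_{k}\mu_k(\Omega_k)
 \le C_0\Big(\mu'\big(X'\setminus B(o,r)\big)+\mu\big(\bar B(y,2R)\setminus\{y\}\big)\Big).
\]
Both measures are finite, so the right side tends to $0$ as $r\to\infty$ and $R\to0$.
\end{proof}

\begin{proposition}\label{prop:atom}
There is a subsequence such that each $x\in M_\infty$ carries finitely many pairwise distinct nonzero bubbles $\xi^1,\dots,\xi^L$, $L\ge0$, with
\begin{equation}\label{eq:sum}
 \mu_\infty(\{x\})=\sum_{j=1}^LE(\xi^j).
\end{equation}
No further subsequence has a nonzero bubble at $x$ distinct from all of these.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:step} and \eqref{eq:atoms}, the mass $m$ of an atom equals the energy of a bubble plus the masses of finitely many new atoms, each in $[2\eps,m-\eps]$. Apply this to the atoms of $\mu_\infty$, then to the new atoms, and so on. After at most $E_0/\eps$ generations no atoms remain, so only finitely many subsequences are extracted. Adding the identities and discarding zero bubbles gives \eqref{eq:sum}.

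These bubbles are distinct. If one descends from another, the ratio of their scales tends to $0$. Otherwise they descend from different atoms of one limit, with scales $t_k$ say. Their centres are then at distance comparable to $t_k$, while both their scales are $o(t_k)$.

For the last assertion it suffices to show that $\sum_jE(\xi^j)\le\mu_\infty(\{x\})$ for every finite family of pairwise distinct bubbles at $x$. Pass to a subsequence and order the family so that $s_k^1\le s_k^2\le\cdots$. Fix $r>0$ and put $B_k^j=B_{g_k}(x_k^j,rs_k^j)$. Let $l<j$. By \eqref{eq:distinct}, along a subsequence the ball $B_k^l$, viewed in $(M_k,(s_k^j)^{-2}g_k,x_k^j)$, either escapes to infinity or shrinks to a point. Fatou's lemma gives
\[
 \liminf_k\mu_k\Big(B_k^j\setminus\bigcup_{l<j}B_k^l\Big)\ge\int_{B(o_j,r)}|\xi^j|^q\,dV ,
\]
where $o_j$ is the base point of the $j$th limit. The sets on the left are disjoint and shrink to $x$. Sum over $j$ and let $r\to\infty$.
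\end{proof}

\subsection{The fixed manifold}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $(M_k,g_k)=(M,g)$. Property \ref{P1} holds, and every limit with $s_k\to0$ is $\R^n$. Property \ref{P2} follows from the elliptic $L^p$ estimate for $D_g$ and the embedding $W^{1,p}\subset L^q$. By \eqref{eq:atoms},
\[
 \lim_kE(\psi_k)=\mu_\infty(M)=E(\psi)+\sum_{a=1}^I\mu_\infty(\{x_a\}).
\]
Proposition~\ref{prop:atom} writes $\mu_\infty(\{x_a\})$ as a finite sum of energies of solutions on $\R^n$ with coefficients $H(x_a)$. Stereographic projection and Remark~\ref{rem:removable} turn these into solutions on $S^n$ with the same energies.
\end{proof}

\section{Bubble spaces in the degenerating case}\label{sec:spaces}

From now on $(M_k,g_k)$ are Einstein spin manifolds of dimension $n\ge4$ satisfying \eqref{eq:einstein}. We recall the classical description of their degeneration. It is purely Riemannian, and convergence has the meaning of Section~\ref{sec:spinors}.

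\begin{theorem}[\cite{Anderson,BKN,Tian,Bando,AC}]\label{thm:einstein}
After passing to a subsequence, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $(M_k,g_k)$ converges to a compact Einstein orbifold $(M_\infty,g_\infty)$ with finitely many singular points.
\item For each singular point $x_a$ there are $x_{a,k}\to x_a$ and $r_k\to0$ such that $(M_k,r_k^{-2}g_k,x_{a,k})$ converges to a non-flat Ricci-flat ALE orbifold $M_a$ with finitely many singular points. If $\rho_k\to0$ and $\rho_k/r_k\to\infty$, then $(M_k,\rho_k^{-2}g_k,x_{a,k})$ subconverges to a flat cone $\R^n/\Gamma$, based at its vertex.
\item Statement (2) holds again at each singular point of $M_a$, with $r_k^{-2}g_k$ in place of $g_k$, and so on. This process ends after finitely many steps.
\end{enumerate}
\end{theorem}

The ALE orbifolds obtained in this way are the \emph{ALE bubble spaces}. We regard them up to constant scaling of the metric, which affects neither the equation nor the energy.

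\begin{lemma}\label{lem:spaces}
Property \ref{P1} holds. Every sequence $(M_k,s_k^{-2}g_k,x_k)$ with $s_k\to0$ subconverges to $\R^n$, to an ALE bubble space, or to a flat cone $\R^n/\Gamma$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. If $x_k$ tends to a regular point of $M_\infty$, smooth convergence near that point shows that the limit is $\R^n$. If $x_k$ tends to a singular point $x_a$, put
\[
 \rho_k=r_k+s_k+\dist_{g_k}(x_k,x_{a,k}).
\]
Then $(M_k,\rho_k^{-2}g_k,x_k)$ converges to a pointed space $(Y,y)$. Here $Y=M_a$ if $\rho_k/r_k$ is bounded, and $Y=\R^n/\Gamma$ if $\rho_k/r_k\to\infty$.

If $s_k/\rho_k$ has a positive limit, the required limit is $Y$. Suppose that $s_k/\rho_k\to0$. If $y$ is regular, the limit is $\R^n$. This is always the case when $Y$ is the cone, since $y$ is then at distance $1$ from the vertex. Otherwise $y$ is a singular point of $M_a$ and $s_k/r_k\to0$, and we repeat the argument for $r_k^{-2}g_k$ at $y$. By Theorem~\ref{thm:einstein}(3) this happens only finitely often.
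\end{proof}

\section{Energy quantization in the degenerating case}\label{sec:degenerate}

\subsection{A uniform Sobolev inequality for the Dirac operator}
A lower Ricci bound, an upper diameter bound and a lower volume bound control the Sobolev constant for functions; see \cite{Croke} and \cite[Chapter~3]{Hebey}. That is, there is $C_S=C_S(n,\Lambda)$ such that
\begin{equation}\label{eq:scalar}
 \|f\|_{\frac{2n}{n-2}}^2\le C_S^2\big(\|\nabla f\|_2^2+\|f\|_2^2\big)
 \qquad\text{for all }k\text{ and all }f\in W^{1,2}(M_k).
\end{equation}

\begin{lemma}\label{lem:sobolev}
Property \ref{P2} holds with $K=\kappa C_S$, where $\kappa=(1+n\Lambda/4)^{1/2}$.
\end{lemma}

\begin{proof}
The operator $D=D_{g_k}$ is self-adjoint with domain $W^{1,2}$. So the resolvents $T_\pm=(D\pm\ii\kappa)^{-1}$ exist on $L^2$, and $T_+^*=T_-$. The Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14\Scal$, the bound $\Scal\ge-n\Lambda$, Kato's inequality $|\nabla|u||\le|\nabla u|$ and \eqref{eq:scalar} give
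\[
 \|(D\pm\ii\kappa)u\|_2^2=\|Du\|_2^2+\kappa^2\|u\|_2^2
 \ge\|\nabla u\|_2^2+\|u\|_2^2\ge C_S^{-2}\|u\|_{\frac{2n}{n-2}}^2
\]
for $u\in W^{1,2}$. Consequently, for $f\in L^2$,
\[
 \|T_+f\|_{\frac{2n}{n-2}}\le C_S\|f\|_2,
 \qquad
 \|T_+f\|_2\le C_S\|f\|_{\frac{2n}{n+2}} ,
\]
where the second bound is dual to the first one for $T_-$. Now
\[
 \frac1p=\frac12\Big(\frac12+\frac{n+2}{2n}\Big),
 \qquad
 \frac1q=\frac12\Big(\frac{n-2}{2n}+\frac12\Big),
\]
so the Riesz--Thorin theorem gives $\|T_+f\|_q\le C_S\|f\|_p$. Here a measurable unitary frame identifies sections with $\mathbb C^N$-valued functions, for which the theorem holds with the same constant \cite[Theorems~4.1.2 and~5.1.2]{BL}. Taking $f=(D+\ii\kappa)u$, we obtain
\[
 \|u\|_q\le C_S\big(\|Du\|_p+\kappa\|u\|_p\big)
\]
for smooth $u$, and by density for all $u\in W^{1,p}$.
\end{proof}

\subsection{The energy identity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
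Properties \ref{P1} and \ref{P2} hold by Lemmas~\ref{lem:spaces} and~\ref{lem:sobolev}. Lemma~\ref{lem:limit} with $s_k\equiv1$ provides $\psi_\infty$ and shows that there are finitely many blow-up points. The distance sphere of radius $\delta_0$ about $x_a$ has zero volume and contains no atom, so it is $\mu_\infty$-null. By \eqref{eq:weak} and \eqref{eq:atoms},
\[
 \lim_k\mu_k\big(B(x_{a,k},\delta_0)\big)
 =\int_{B(x_a,\delta_0)}|\psi_\infty|^q\,dV_{g_\infty}+\mu_\infty(\{x_a\}).
\]
By Proposition~\ref{prop:atom}, there are finitely many distinct nonzero bubbles at $x_a$, and $\mu_\infty(\{x_a\})$ is the sum of their energies. Lemma~\ref{lem:spaces} identifies their domains. This proves \eqref{eq:identity}.
\end{proof}

\begin{remark}\label{rem:cases}
Suppose, as in \cite[Theorem~1.2]{CCZ}, that $M_a$ is the only ALE bubble space at $x_a$, so that it is smooth. For a bubble with centres $x_k$ and scales $s_k$, put $\ell_k=\dist_{g_k}(x_k,x_{a,k})$. Along a subsequence the bubble falls into one of the three cases of \cite{CCZ}, and the proof of Lemma~\ref{lem:spaces} gives its domain.
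\begin{enumerate}[label=(\Alph*)]
\item $\ell_k=O(r_k)$ and $s_k/r_k\to0$. The domain is $\R^n$.
\item $\ell_k=O(r_k)$ and $s_k$ is comparable to $r_k$. The domain is $M_a$.
\item $(\ell_k+s_k)/r_k\to\infty$. The domain is the cone $\R^n/\Gamma$, or its tangent space at a regular point if $s_k/\ell_k\to0$.
\end{enumerate}
The sum in \eqref{eq:identity} contains every nonzero bubble exactly once. If each case has at most one bubble, that sum is therefore $E(\xi^A)+E(\xi^B)+E(\xi^C)$, with an absent bubble counted as zero. This is the identity stated in \cite{CCZ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Anderson} M.~T. Anderson, \emph{Ricci curvature bounds and Einstein metrics on compact manifolds}, J. Amer. Math. Soc. \textbf{2} (1989), 455--490.

\bibitem{AC} M.~T. Anderson and J.~Cheeger, \emph{Diffeomorphism finiteness for manifolds with Ricci curvature and $L^{n/2}$-norm of curvature bounded}, Geom. Funct. Anal. \textbf{1} (1991), 231--252.

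\bibitem{Bando} S.~Bando, \emph{Bubbling out of Einstein manifolds}, Tohoku Math. J. \textbf{42} (1990), 205--216; correction and addition, ibid., 587--588.

\bibitem{BKN} S.~Bando, A.~Kasue and H.~Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. \textbf{97} (1989), 313--349.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{BG} J.-P. Bourguignon and P.~Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992), 581--599.

\bibitem{CCZ} P.~Chen, Y.~Chen and M.~Zhu, \emph{Energy quantization for Dirac systems over non-collapsed degenerating Einstein manifolds}, arXiv:2606.27686.

\bibitem{CJW} Q.~Chen, J.~Jost and G.~Wang, \emph{Nonlinear Dirac equations on Riemann surfaces}, Ann. Global Anal. Geom. \textbf{33} (2008), 253--270.

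\bibitem{ChenZhu} Y.~Chen and M.~Zhu, \emph{Quantization for biharmonic maps from non-collapsed degenerating Einstein $4$-manifolds}, arXiv:2104.08830.

\bibitem{Croke} C.~B. Croke, \emph{Some isoperimetric inequalities and eigenvalue estimates}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 419--435.

\bibitem{FrankLoss} R.~L. Frank and M.~Loss, \emph{Which magnetic fields support a zero mode?}, arXiv:2012.13646.

\bibitem{Friedrich} T.~Friedrich, \emph{On the spinor representation of surfaces in Euclidean $3$-space}, J. Geom. Phys. \textbf{28} (1998), 143--157.

\bibitem{Hebey} E.~Hebey, \emph{Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities}, Courant Lecture Notes in Mathematics 5, 1999.

\bibitem{Isobe} T.~Isobe, \emph{Nonlinear Dirac equations with critical nonlinearities on compact spin manifolds}, J. Funct. Anal. \textbf{260} (2011), 253--307.

\bibitem{JWZ} J.~Jost, G.~Wang and C.~Zhou, \emph{Super-Liouville equations on closed Riemann surfaces}, Comm. Partial Differential Equations \textbf{32} (2007), 1103--1128.

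\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~1, 145--201.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, Amer. Math. Soc. Colloq. Publ. 52, 2004.

\bibitem{Parker} T.~H. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. \textbf{44} (1996), 595--633.

\bibitem{Raulot} S.~Raulot, \emph{A Sobolev-like inequality for the Dirac operator}, J. Funct. Anal. \textbf{256} (2009), 1588--1617.

\bibitem{Tian} G.~Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. \textbf{101} (1990), 101--172.

\bibitem{Zhu} M.~Zhu, \emph{Quantization for a nonlinear Dirac equation}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4533--4544.

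\end{thebibliography}

\end{document}
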